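\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\cX{\mathcal{X}}
\def\cA{\mathcal{A}}
\def\sm{\mathsf{m}}
\def\mgt{M^{\mathrm{GT}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}
\title{Missing $g$-mass: Sharp Minimax Constants for Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The order-$\alpha$ missing mass is the sum of $p_x^\alpha$ over the letters $x$ that are absent from $n$ \textit{iid} samples. For integer $\alpha$, its minimax squared-error risk is known to be of order $n^{1-2\alpha}$, and the constant was recently found for $\alpha=1$. We determine the asymptotic minimax risk, including the constant, for every real $\alpha>0$. For integer $\alpha$, the generalized Good-Turing estimator is asymptotically minimax. For non-integer $\alpha>1$, the risk is asymptotic to $B_{2\alpha-2}^2/(4n\ln n)^{2\alpha-2}$, where $B_s$ is Bernstein's constant for polynomial approximation of $|t|^s$. For $\alpha<1$, it is infinite. The last two statements follow from a theorem on the missing $g$-mass that requires no smoothness of $g$ and bounds the risk on both sides by best approximation errors at degree close to $\sqrt{n\ln n}$. For the classical missing mass, we also find the second term of the minimax risk, which is $0.6080\ldots/n-(0.8974\ldots+o(1))/n^{4/3}$. The Good-Turing estimator does not attain this term.
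\end{abstract}

\textbf{Index terms-} Missing mass, Good-Turing estimator, minimax risk, sharp constants, polynomial approximation, Bernstein's constant, second-order minimaxity.

\section{Introduction}
Consider samples $X^n=(X_1,\ldots,X_n)$ drawn \emph{iid} from an unknown distribution $P=(p_x)$ on a countably infinite alphabet $\cX$. Write $N_x$ for the number of samples equal to $x$, and $\phi_l$ for the number of letters with $N_x=l$. The vector $(\phi_1,\phi_2,\ldots)$ is called the profile. We use $I(\cdot)$ for indicators, and $\pi_j(u)\triangleq e^{-u}u^j/j!$ for Poisson probabilities.

\subsection{Missing mass and missing $g$-mass}
The missing mass $M_0=\sum_xp_xI(N_x=0)$ is the probability that the next sample is a new letter. Its standard estimator is the Good-Turing estimator $\phi_1/n$ \cite{Good}. To learn how this mass is spread over the unseen letters, Chandra and Thangaraj \cite{CT} introduced the missing $g$-mass
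\[
M_{0,g}\triangleq\sum_{x\in\cX}g(p_x)\,I(N_x=0).
\]
Throughout, $g:[0,1]\to[0,\infty)$ is bounded and Borel, with $g(0)=0$. The choice $g(p)=p^\alpha$ gives the order-$\alpha$ missing mass $M_{0,\alpha}$, and $g(p)=-p\log_2p$ gives the missing Shannon entropy.

\subsection{Minimax estimation setting}
We study the minimax risk
\[
R^*_{n,g}\triangleq\inf_{\widehat G}\sup_PE\big[(\widehat G(X^n)-M_{0,g})^2\big],
\]
with no restriction on the estimator or on the support size. For $g(p)=p^\alpha$, it is written $R^*_{n,\alpha}$. As in \cite{CT}, $a_n=_nb_n$ stands for $a_n=(1+o(1))b_n$.

Section \ref{sec:results} states our results and compares them with earlier work. Sections \ref{sec:main}, \ref{sec:g} and \ref{sec:second} prove the three theorems, and Section \ref{sec:conc} lists some remaining questions. Four technical lemmas are proved in the appendix.

\section{Summary of results}\label{sec:results}
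\subsection{Minimax estimation results for $M_{0,\alpha}$}
\subsubsection{Prior Work}
Rajaraman, Thangaraj and Suresh \cite{RTS} showed that $R^*_{n,1}$ is of order $1/n$. Acharya, Bao, Kang and Sun \cite{ABKS} placed the constant between $0.570$ and the worst-case Good-Turing constant $0.6080\ldots$. Yi and You \cite{YY} recently proved that the upper value is the correct one.

For $\alpha\in\mathbb N=\{1,2,\ldots\}$, Theorem 1 of \cite{CT} determines $R^*_{n,\alpha}$ up to constant factors as $n^{1-2\alpha}$. Its upper bound uses the generalized Good-Turing estimator
\[
\mgt_{0,\alpha}\triangleq\phi_\alpha\Big/\binom n\alpha .
\]
The first arXiv version of \cite{CT} also considered non-integer $\alpha$, without obtaining the exact rate. We are not aware of a sharp constant for any $\alpha>1$.

\subsubsection{Our Results}
Bernstein \cite{Bernstein} proved that, if $s>0$ is not an even integer, the limit
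\begin{equation}\label{eq:B}
B_s\triangleq\lim_{k\to\infty}k^s\min_{\deg Q\le k}\ \max_{|t|\le1}\big||t|^s-Q(t)\big|
\end{equation}
exists and lies in $(0,\infty)$. For $r\in\mathbb N$, let
\[
K_r\triangleq\max_{u>0}\Big\{(u^{2r-1}+r!\,u^{r-1})e^{-u}-r^2u^{2r-2}e^{-2u}\Big\}.
\]
\begin{theorem}\label{thm:main}
Let $\alpha>0$.
\begin{enumerate}
\item If $\alpha\in\mathbb N$, then
\[
R^*_{n,\alpha}=_n\frac{K_\alpha}{n^{2\alpha-1}},
\]
and the worst-case risk of $\mgt_{0,\alpha}$ has the same asymptotic value.
\item If $\alpha>1$ and $\alpha\notin\mathbb N$, then
\[
R^*_{n,\alpha}=_n\frac{B_{2\alpha-2}^2}{(4n\ln n)^{2\alpha-2}}.
\]
\item If $\alpha<1$, then $R^*_{n,\alpha}=\infty$ for every $n$.
\end{enumerate}
\end{theorem}
Numerically, $K_1\approx0.608$, $K_2\approx1.56$ and $K_3\approx21.8$. The case $\alpha=1$ is the result of \cite{YY}, and it is sharpened in Theorem \ref{thm:second}. Since $B_1=0.28016\ldots$ \cite{VC}, Part 2 gives $R^*_{n,3/2}=_n0.0196\ldots/(n\ln n)$. The rate $n^{1-2\alpha}$ thus holds only at the integers.

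The lower bound in Part 1 rests on an idea of Robbins and Zhang \cite{RZ,Zhang}: in a Poisson mixture with unrestricted mixing law, completeness of the Poisson family makes estimators of Good-Turing type efficient. Yi and You also pass through Poisson mixtures. We bring the idea to a fixed sample size by conditioning a Poisson process on its total count.

\subsection{Minimax estimation results for general $g$}
Define
\[
f_n(p)\triangleq\frac{g(p)}p(1-p)^n,\qquad
\Lambda_n\triangleq\sup_{0<p\le1}\frac{g(p)}pe^{-np/3},\qquad
\cA_d(f)\triangleq\min_{\deg Q\le d}\ \sup_{0<p\le1}|f(p)-Q(p)|.
\]
\begin{theorem}\label{thm:g}
\begin{enumerate}
\item If $g(p)/p$ is unbounded, then $R^*_{n,g}=\infty$ for every $n$.
\item Let $0<\epsilon<1$ and $d_\pm=\lfloor\sqrt{(1\pm\epsilon)n\ln n}\rfloor$. There are $C$ and $n_0$, depending only on $\epsilon$, such that for all $n\ge n_0$ and all $g$ with $g(p)/p$ bounded,
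\begin{equation}\label{eq:sandwich}
\cA_{d_+}(f_n)-C\Lambda_nn^{-\epsilon/10}\ \le\ \sqrt{R^*_{n,g}}\ \le\ \cA_{d_-}(f_n)+C\Lambda_nn^{-\epsilon/10}.
\end{equation}
The upper bound is achieved by the linear estimator \eqref{eq:est}.
\end{enumerate}
\end{theorem}
Part 1 shows that estimation of the missing Shannon entropy needs a restriction on $P$. In contrast, non-integer orders $\alpha>1$ do not need the support size assumption suggested for them in \cite{CT}. For integer orders the remainder in \eqref{eq:sandwich} dominates, so they are treated separately.

\noindent\emph{Remarks on the method}: (1) Pairing polynomial approximation with moment-matching priors goes back to \cite{LNS}. Cai and Low \cite{CL} used it to obtain a sharp constant involving $B_1$ in a Gaussian model. For discrete distributions it gives rates up to constant factors \cite{JVHW,WY}, including the rate $(n\ln n)^{2-2\alpha}$ for $\sum_xp_x^\alpha$ when $1<\alpha<3/2$. Those works use degree $O(\ln n)$ on an interval of length $O(\ln n/n)$. We use one polynomial on all of $[0,1]$.

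(2) The constant is sharp because two exponents agree. Unbiased estimation of a bounded polynomial of degree $d$ amplifies noise by at most about $e^{d^2/2n}$ (Lemma \ref{lem:coef}). Matching $d$ moments damps differences between mixtures by at least about the same factor (Lemma \ref{lem:kernel}). This factor equals $\sqrt n$ at $d=\sqrt{n\ln n}$. Related coefficient bounds were used for binomial mixtures in \cite{VKVK}, where the exponent is twice as large, and in \cite{passN}.

\subsection{The second-order term for missing mass}
Let $\lambda=0.42630\ldots$ solve $\lambda=e^{-2\lambda}$, so that $K_1=\lambda+\lambda^2$. Let $\kappa\triangleq3\lambda-1$, and let $-z_1=-2.33810\ldots$ be the largest zero of the Airy function $\Ai$.
\begin{theorem}\label{thm:second}
With $K'\triangleq z_1(2\lambda\kappa)^{2/3}=0.8974\ldots$,
\[
R^*_{n,1}=\frac{K_1}n-\frac{K'+o(1)}{n^{4/3}}.
\]
\end{theorem}
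The worst-case risk of $\phi_1/n$ is $K_1/n+O(n^{-2})$ by Lemma \ref{lem:GT}, so Good-Turing is not second-order minimax. A nonlinear correction depending only on $\phi_1$ and $\phi_2$ gains the second term. The reduction of second-order minimaxity to an eigenvalue problem is due to Levit \cite{Levit} and Bickel \cite{Bickel}. An Airy correction of the same order was recently found for randomized experiments in \cite{SDT}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
The constants $c,C>0$ may change from line to line. The standard concentration inequalities that we use are in \cite{BLM}. All our lower bounds start with the following reduction, proved in Appendix \ref{app:profile}.
\begin{lemma}\label{lem:profile}
If an estimator of $M_{0,g}$ has worst-case risk $R<\infty$, then some function of the profile has risk at most $R$ at every finitely supported $P$.
\end{lemma}

\subsection{Upper bound on $R^*_{n,\alpha}$ for $\alpha\in\mathbb N$}
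Write $r=\alpha$ and $Z\triangleq n^{r-1/2}(\mgt_{0,r}-M_{0,r})$. Let $\nu_P$ be the law of $np_X$ for $X\sim P$. For a probability measure $\nu$ on $[0,\infty)$, let
\[
V(\nu)\triangleq\int(u^{2r-1}+r!\,u^{r-1})e^{-u}\,d\nu-r^2\Big(\int u^{r-1}e^{-u}\,d\nu\Big)^2 .
\]
The upper bound follows from the next two lemmas.
\begin{lemma}\label{lem:GT}
Uniformly in $P$, $E[Z]=O(n^{-1/2})$ and $E[Z^2]=V(\nu_P)+O(1/n)$.
\end{lemma}
\begin{proof}
The bias of $\mgt_{0,r}$ is $\sum_xp_x^r(1-p_x)^{n-r}(1-(1-p_x)^r)$. It lies between $0$ and $r\max_pp^r(1-p)^{n-r}=O(n^{-r})$. Expanding the square, with $s=p_x+p_y$,
\begin{align*}
n^{1-2r}E[Z^2]&=\sum_x\bigg[\frac{p_x^r(1-p_x)^{n-r}}{\binom nr}+p_x^{2r}(1-p_x)^n\bigg]\\
&\quad+\sum_{x\ne y}p_x^rp_y^r(1-s)^{n-2r}\bigg[\frac{\binom{n-r}r}{\binom nr}-1+\big(1-(1-s)^r\big)^2\bigg].
\end{align*}
The last bracket is $-r^2/n+O((1+n^2s^2)/n^2)$. For fixed $l$,
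\begin{equation}\label{eq:poi}
(1-s)^{n-l}=e^{-ns}+O(e^{-ns/2}/n)\quad\text{uniformly in }s\in[0,1].
\end{equation}
Write the sums as integrals against $\nu_P$ and $\nu_P\times\nu_P$. After multiplication by $n^{2r-1}$, every error integrand is $O(1/n)$, since a polynomial times a decaying exponential is bounded. Adding the diagonal $x=y$ to the main term of the double sum costs $r^2n^{2r-2}\sum_xp_x^{2r}e^{-2np_x}=O(1/n)$. What remains is $V(\nu_P)$.
\end{proof}
\begin{lemma}\label{lem:V}
The maximum of $V$ is attained at a point mass, and equals $K_r$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:V}.
\end{proof}

\subsection{Lower bound on $R^*_{n,\alpha}$ for $\alpha\in\mathbb N$}
Let $\nu$ be uniform on a nondegenerate compact interval in $(0,\infty)$. We show that $\liminf n^{2r-1}R^*_{n,r}\ge V(\nu)$. Shrinking the interval to a maximizer in the definition of $K_r$ then gives the lower bound.

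\subsubsection{A least favourable direction}
Let $\sm(du,j)=\pi_j(u)\nu(du)/u$, a finite measure on pairs $(u,j)$ with $j\ge0$. Write $\|\cdot\|$ for the norm of $L^2(\sm)$, and $\bar\varphi$ for the orthogonal projection of $\varphi$ on the functions of $j$ alone. Put $b=\int u^{r-1}e^{-u}d\nu$ and
\[
\eta(u,j)=r!\,I(j=r)-u^rI(j=0)-rb\,(j-u).
\]
Then $\sum_j\pi_j(u)\eta(u,j)=0$ for every $u$, and $\int j\eta\,d\sm=rb-rb=0$.

The projections $\bar h$ of bounded functions $h(u)$ are dense among the functions of $j$. Indeed, if $a(j)$ is orthogonal to all of them, the power series $\sum_ja(j)u^j/j!$ converges to zero almost everywhere on an interval, so $a=0$. Moreover, $\int h\,d\nu=\int j\bar h\,d\sm$ tends to $\int j\bar\eta\,d\sm=0$ as $\bar h\to\bar\eta$. Subtracting this constant from $h$, we find for each $\epsilon>0$ a bounded $h(u)$ with
\begin{equation}\label{eq:h}
\int h\,d\nu=0,\qquad\|\bar h-\bar\eta\|\le\epsilon .
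\end{equation}

\subsubsection{The priors}
Fix $\epsilon$, $h$ and $L>0$. Below, $n$ is large, all estimates are uniform in $|s|\le L$, and $C$ depends only on $\nu$. Let $\sm_s=(1+sh/\sqrt n)\sm$, and let $\{(u_i,j_i)\}$ be a Poisson process with intensity $n\sm_s$. Put $S=\sum u_i$ and $N=\sum j_i$. By \eqref{eq:h}, $N$ has mean $n$.

Let $E_s$ denote expectation \emph{conditional on $N=n$}. Under this law, given the $u_i$, the $j_i$ are exactly the counts of $n$ samples from $P=(u_i/S)_i$. So $E_s$ describes a prior on $P$ followed by sampling.

By Fourier inversion,
\[
\Pr(N=n)=\frac1{2\pi}\int_{-\pi}^{\pi}\exp\Big(n\int(e^{\mathrm ijv}-1-\mathrm ijv)\,d\sm_s\Big)dv .
\]
The contribution of $j=1$ bounds the modulus of the integrand by $e^{-cnv^2}$. Dominated convergence gives $\sqrt n\Pr(N=n)\to(2\pi\int j^2d\sm)^{-1/2}$.

Split the process into two independent halves of intensity $n\sm_s/2$. The same bound shows that the total count of a half has point probabilities at most $C/\sqrt n$. Hence the conditional law of either half has density at most $C$ with respect to its unconditional law. Applying the variance formula for Poisson sums to each half, we get
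\begin{equation}\label{eq:W}
E_s[W(\varphi)^2]\le C\|\varphi\|^2,\quad\text{where}\quad W(\varphi)\triangleq\frac1{\sqrt n}\Big(\sum_i\varphi(u_i,j_i)-n\int\varphi\,d\sm_s\Big).
\end{equation}
In particular, $S/n\to1$ and $V(\nu_P)\to V(\nu)$ in probability. Since $V$ is bounded, Lemma \ref{lem:GT} gives
\begin{equation}\label{eq:Zmom}
E_s[Z]\to0,\qquad E_s[Z^2]\to V(\nu).
\end{equation}

Let $S_0=\sum u_i^rI(j_i=0)$. When $N=n$,
\[
\sqrt n\,Z=r!\,\phi_r-(n/S)^rS_0+O(1),\qquad\sqrt n\,W(\eta)=r!\,\phi_r-S_0-rb(n-S).
\]
On the event $|S-n|+|S_0-nb|\le n^{3/5}$, these differ by $O(n^{1/5})$. By Bernstein's inequality for Poisson sums, the complement has conditional probability $O(\sqrt n\,e^{-cn^{1/5}})$. Also, $|Z|\le n^r$ and $E_s[W(\eta)^4]=O(\sqrt n)$. Therefore
\begin{equation}\label{eq:lin}
E_s[(Z-W(\eta))^2]\to0 .
\end{equation}

\subsubsection{The risk bound}
Take a profile estimator with risk at most $R$ at all finitely supported $P$. Write it as $\mgt_{0,r}+n^{1/2-r}T$, and let $U(s)=E_s[T]$. Let $\Phi_j$, $j\ge0$, be the number of points with $j_i=j$, so that $T$ is a function of $\Phi$. Define
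\[
h_s=\frac{\bar h}{1+s\bar h/\sqrt n},\qquad\eta_s=\frac{\bar\eta+s\,\overline{\eta h}/\sqrt n}{1+s\bar h/\sqrt n}.
\]
The likelihood of $\Phi$ relative to $s=0$ is proportional to $\prod_j(1+s\bar h(j)/\sqrt n)^{\Phi_j}$. Hence $U'(s)=\Cov_s(T,W(h_s))$. Given $\Phi$, a point with count $j$ has weight distributed proportionally to $\sm_s(du,j)$. Hence $E_s[W(\eta)\mid\Phi]=W(\eta_s)$.

Since $\|\eta_s-h_s\|\le\epsilon+o(1)$, \eqref{eq:W}--\eqref{eq:lin} yield
\[
|E_s[TZ]-U'(s)|\le(C\epsilon+o(1))\sqrt{E_s[T^2]} .
\]
Absorbing this error into $\frac12E_s[T^2]$ and using $E_s[T^2]\ge U(s)^2$,
\[
n^{2r-1}R\ \ge\ E_s[(Z+T)^2]\ \ge\ V(\nu)+2U'(s)+\tfrac12U(s)^2-C\epsilon^2-o(1).
\]
Integrate over $[-L,L]$ against the density $\omega^2$, where $\omega(s)=L^{-1/2}\cos(\pi s/2L)$. Integration by parts gives
\[
\int(2U'+\tfrac12U^2)\omega^2=\int(\tfrac12U^2\omega^2-4U\omega\omega')\ge-8\int\omega'^2=-2\pi^2/L^2 .
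\]
The $o(1)$ term does not depend on $T$. Let $n\to\infty$, and then $\epsilon\to0$ and $L\to\infty$. With Lemma \ref{lem:profile}, this proves Part 1.

\subsection{Non-integer $\alpha$}
We deduce Parts 2 and 3 from Theorem \ref{thm:g}. Part 3 is immediate. For Part 2, let $\beta=\alpha-1$, so that $f_n(p)=p^\beta(1-p)^n$ and $\Lambda_n=O(n^{-\beta})$. Let $d=d_\pm$. The substitution $p=t^2$ identifies approximation of degree $d$ on $[0,1]$ with approximation of an even function at degree $2d$ on $[-1,1]$. By \eqref{eq:B},
\[
\cA_d(p^\beta)=_nB_{2\beta}(2d)^{-2\beta}.
\]

It remains to remove the factor $(1-p)^n$. We have $p^\beta-f_n(p)=F(t)\triangleq|t|^{2\beta}v(t)$, with $v(t)=1-(1-t^2)^n$. For $i\ge1$, $t^iv^{(i)}(t)$ is a linear combination, with coefficients independent of $n$, of the terms
\[
n(n-1)\cdots(n-l+1)\,t^{2l}(1-t^2)^{n-l},\qquad1\le l\le i.
\]
So $|t^iv^{(i)}(t)|\le C_i\min(nt^2,1)$, and this also holds for $i=0$. Let $k=\lfloor2\beta\rfloor+1$. Then $F\in C^k[-1,1]$, and Leibniz's rule gives
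\[
|F^{(k)}(t)|\le C|t|^{2\beta-k}\min(nt^2,1)\le Cn^{k/2-\beta}.
\]
By Jackson's theorem \cite{DL}, the best approximation error of $F$ at degree $2d\ge k$ is at most $C_kd^{-k}\max|F^{(k)}|$. This is $o(d^{-2\beta})$, because $k>2\beta$ and $d/\sqrt n\to\infty$. Hence
\[
\cA_{d_\pm}(f_n)=_nB_{2\beta}\big(4(1\pm\epsilon)n\ln n\big)^{-\beta}.
\]
The remainder in \eqref{eq:sandwich} is $O(n^{-\beta-\epsilon/10})$, which is negligible. Letting $\epsilon\to0$ proves Part 2.

\section{Proof of Theorem \ref{thm:g}}\label{sec:g}
If $P$ has $\lfloor1/p\rfloor$ letters of probability $p$, then $M_{0,g}\ge(\lfloor1/p\rfloor-n)g(p)$. When $g(p)/p$ is unbounded, this tends to infinity along a sequence $p\to0$. A function of the profile takes finitely many values, so Lemma \ref{lem:profile} gives Part 1.

For Part 2, write $f=f_n$, $\Lambda=\Lambda_n$ and $\delta=n^{-\epsilon/10}$. We may assume $\Lambda>0$. All constants depend only on $\epsilon$, and $n$ is large. Since $0\le f(p)\le\Lambda e^{-2np/3}$,
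\begin{equation}\label{eq:f}
f(p)\le\Lambda,\qquad pf(p)\le\Lambda/n .
\end{equation}
Let $\tau(P)\triangleq E[M_{0,g}]=\sum_xp_xf(p_x)$. The indicators $I(N_x=0)$ are negatively correlated, because $1-p-q\le(1-p)(1-q)$. Thus
\begin{equation}\label{eq:var}
\Var(M_{0,g})\le\sum_xg(p_x)^2e^{-np_x}\le\Lambda^2\sum_xp_x^2e^{-np_x/3}\le2\Lambda^2/n .
\end{equation}
Replacing the estimand by $\tau(P)$ therefore changes any root mean squared error by at most $\delta\Lambda$.

\subsection{Upper bound on $R^*_{n,g}$}
\begin{lemma}\label{lem:coef}
Let $Q(p)=\sum_{j=0}^mb_j\binom mjp^j(1-p)^{m-j}$ have degree at most $d\le m$. With an absolute constant $C$,
\[
|b_j|\le C\sqrt{j+1}\,\exp\Big(\frac{d^2}{2m}+\frac{d^4}{4m^3}\Big)\max_{[0,1]}|Q| .
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:coef}.
\end{proof}
Let $d=d_-$, $\ell=\lceil\delta n\rceil$ and $m=n-1-\ell$. Let $Q$ attain $\cA_d(f)$, so that $|Q|\le2\Lambda$ on $[0,1]$. With its coefficients $b_j$ as in the lemma, define
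\begin{equation}\label{eq:est}
\widehat G\triangleq\sum_{j=0}^mb_j\frac{\binom mj}{\binom n{j+1}}\,\phi_{j+1}.
\end{equation}
Then $E[\widehat G]=\sum_xp_x(1-p_x)^\ell Q(p_x)$. By \eqref{eq:f},
\[
|E[\widehat G]-\tau(P)|\le\cA_d(f)+\ell\sup_ppf(p)\le\cA_d(f)+2\delta\Lambda .
\]
Next,
\[
\frac{\binom mj}{\binom n{j+1}}=\frac{j+1}n\,\frac{\binom mj}{\binom{n-1}j}\le\frac{j+1}ne^{-\delta j}.
\]
The exponent in Lemma \ref{lem:coef} is $\frac{1-\epsilon}2\ln n+o(1)$. So every coefficient in \eqref{eq:est} has modulus at most $C\Lambda n^{-(1+\epsilon)/2}\delta^{-3/2}$. Changing one sample changes two counts, and hence changes $\widehat G$ by at most four times this amount. The Efron-Stein inequality gives
\[
\sqrt{\Var(\widehat G)}\le C\Lambda n^{-\epsilon/2}\delta^{-3/2}\le C\delta\Lambda .
\]
This proves the upper bound.

\subsection{Lower bound on $R^*_{n,g}$}
\begin{lemma}\label{lem:kernel}
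For all integers $j,d\ge0$, all $s>0$ and all $0<y\le1$, with an absolute constant $C$,
\[
\cA_d\big(p\mapsto\pi_j(sp)\big)\le C\ln(2/y)\,\exp\big(s(\cosh y-1)-dy\big).
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:kernel}.
\end{proof}

\subsubsection{Two priors}
Let $d=d_+$. We may assume $\cA_d(f)>\delta\Lambda$. Among polynomials of degree at most $d$, the closed sets $\{Q:|Q(p)-f(p)|\le\cA_d(f)-\delta\Lambda\}$, $p\in(0,1]$, have empty intersection. Any $d+1$ of them have compact intersection, so finitely many already have empty intersection. Linear programming duality on these finitely many points gives finitely supported probability measures $\nu_0,\nu_1$ on $(0,1]$, with equal moments up to order $d$, such that
\begin{equation}\label{eq:dual}
\int f\,d(\nu_1-\nu_0)\ge2\cA_d(f)-2\delta\Lambda .
\end{equation}

Now put $m=(1+\delta)n$, and let $\gamma$ be the probability measure $(\delta m)^2we^{-\delta mw}dw$ on $(0,\infty)$. For $t\in[0,1]$, let
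\[
\rho_t=(1-3\delta)e^{-\delta mw}\big((1-t)\nu_0+t\nu_1\big)+\delta\gamma,\qquad\dot\rho=\rho_1-\rho_0 .
\]
Under $E_t$, draw a Poisson process of pairs $(w_i,j_i)$ with the finite intensity $\pi_j(mw)\rho_t(dw)/w$. Each point represents a letter with weight $w_i$ and count $j_i$. We call the points that come from $\delta\gamma$ background points. Let $S=\sum w_i$, and let $\Phi=(\Phi_j)_{j\ge1}$ record the number of points with each positive count.

As $g$ need not be continuous, we cannot normalize the weights. We add one more letter instead. Fix a smooth $\sigma:\mathbb R\to[1/2,\infty)$ that is constant on $(-\infty,0]$ and is the identity on $[1,\infty)$. The extra letter has weight $w_0(S)\triangleq\delta\sigma((1-S)/\delta)$, and its count $Y$ is Poisson with mean $mw_0(S)$. When $S\le1-\delta$, all the weights together form a distribution $P$.

\subsubsection{The observations are nearly indistinguishable}
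We claim that, for every function $F$ with $|F|\le1$,
\begin{equation}\label{eq:TV}
|E_1[F(\Phi,Y)]-E_0[F(\Phi,Y)]|\le C\delta .
\end{equation}
Note that $\pi_j(mw)e^{-\delta mw}=(1+\delta)^{-j}\pi_j((1+\delta)mw)$. Apply Lemma \ref{lem:kernel} with $s=(1+\delta)m$ and $y=d/n$. The exponent there is $-\frac{1+\epsilon}2\ln n+o(1)$. Since the moments match,
\begin{equation}\label{eq:D}
D_j\triangleq\int\pi_j(mw)\,d\dot\rho\quad\text{satisfies}\quad|D_j|\le\zeta(1+\delta)^{-j},\qquad\zeta=Cm^{-1/2}\delta^5\ln n .
\end{equation}

Let $H(\Phi,S)=\sum_l\pi_l(mw_0(S))F(\Phi,l)$, so that $E_t[F]=E_t[H]$. Differentiating the identity $\sum_l\pi_l(a+y)\pi_l(a+z)/\pi_l(a)=e^{yz/a}$ and using the Cauchy-Schwarz inequality gives $\sum_l|\pi_l^{(k)}(a)|\le\sqrt{k!/a^k}$. As $w_0\ge\delta/2$ and $|w_0^{(k)}|\le C\delta^{1-k}$, the chain rule gives
\begin{equation}\label{eq:H}
|\partial_S^kH|\le C(m/\delta)^{k/2},\qquad k=1,2,3 .
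\end{equation}

Let $e_j$ be the $j$th unit vector, with $e_0=0$. The number of background points with count $j$ is Poisson with mean $q_j=m\delta^3(1+\delta)^{-j-1}$. Their weights are \emph{iid} with mean at most $(j+1)/m$. Adding one more such point changes $E_t[H]$ by at most $E|\mathrm{Poisson}(q_j)/q_j-1|\le q_j^{-1/2}$. Removing its weight from $S$ by means of \eqref{eq:H}, we obtain
\begin{equation}\label{eq:A}
A_j\triangleq\big|E_t[H(\Phi+e_j,S)-H(\Phi,S)]\big|\le q_j^{-1/2}+C(j+1)(m\delta)^{-1/2},\qquad j\ge1 .
\end{equation}

Expand $E_t[H]$ according to the total number of points and differentiate termwise. This gives the usual perturbation formula for a Poisson process,
\[
\frac d{dt}E_t[H]=\int\sum_{j\ge0}\pi_j(mw)\,E_t\big[H(\Phi+e_j,S+w)-H(\Phi,S)\big]\frac{\dot\rho(dw)}w .
\]
Expand $H(\Phi+e_j,S+w)$ in $w$ to second order, with a third-order remainder. Using $\pi_j(mw)/w=(m/j)\pi_{j-1}(mw)$,
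\begin{align*}
\Big|\frac d{dt}E_t[H]\Big|&\overset{(a)}\le\sum_{j\ge1}\frac mj|D_{j-1}|A_j+C\sqrt{\frac m\delta}\sum_{j\ge0}|D_j|+\frac C\delta\sum_{j\ge1}j|D_j|+C\Big(\frac m\delta\Big)^{3/2}\!\int w^2d|\dot\rho|\\
&\overset{(b)}\le C\big(\sqrt m\,\zeta\delta^{-5/2}+\sqrt m\,\zeta\delta^{-3/2}+\zeta\delta^{-3}+m^{-1/2}\delta^{-7/2}\big)\ \overset{(c)}\le\ C\delta .
\end{align*}
Here $(a)$ uses \eqref{eq:H}, $(b)$ uses \eqref{eq:D}, \eqref{eq:A} and $w^2e^{-\delta mw}\le(\delta m)^{-2}$, and $(c)$ uses the value of $\zeta$ and $m^{-1/2}\le\delta^5$. Integrating over $t$ proves \eqref{eq:TV}.

\subsubsection{The risk bound}
Extend $f$ by zero to $w>1$. Let $\tau_t=\int f\,d\rho_t$ and $h=(\tau_1-\tau_0)/2$. By \eqref{eq:f} and \eqref{eq:dual},
\[
\cA_d(f)-C\delta\Lambda\le h\le\Lambda,
\]
and we may assume $h>0$. We have $E_t[S]\le1-2\delta$ and $\Var_t(S)=\int w\,d\rho_t\le C/(m\delta)$. Similarly, $\sum w_if(w_i)$ has mean $\tau_t$ and variance at most $C\Lambda^2/(m\delta)$. Given weights with $S\le1-\delta$, the total count $N$, including $Y$, is Poisson$(m)$, and the extra letter contributes at most $\Lambda/n$ to $\tau(P)$. By Chebyshev's inequality, the event
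\[
\Omega_t=\{S\le1-\delta,\ N\ge n,\ |\tau(P)-\tau_t|\le2\delta\Lambda\}
\]
fails with probability at most $C/(m\delta^3)\le C\delta^2$.

Take a profile estimator with risk at most $R$ at all finitely supported $P$. Let $\widehat\tau$ be its value on $n$ of the $N$ observations, chosen at random without replacement, and let $\widehat\tau=0$ if $N<n$. This is a randomized function of $(\Phi,Y)$. Given weights with $S\le1-\delta$, and given $N\ge n$, the chosen observations are \emph{iid} from $P$. Let $L_t=\min(|\widehat\tau-\tau_t|,2h)$. Splitting over $\Omega_t$ and its complement, and using \eqref{eq:var},
\[
\sqrt{E_t[L_t^2]}\le\sqrt R+C\delta\Lambda,\qquad t=0,1 .
\]
On the other hand, $L_0^2+L_1^2\ge2h^2$ always. So \eqref{eq:TV} gives $E_0[L_0^2]+E_1[L_1^2]\ge2h^2(1-C\delta)$. Hence $\sqrt R\ge\cA_d(f)-C\delta\Lambda$, and Lemma \ref{lem:profile} completes the proof.

\section{Proof of Theorem \ref{thm:second}}\label{sec:second}
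Let $\Delta=\phi_1/n-M_0$ and $\psi(u)=(1-2\lambda+u)e^{-u}$. This function, which also appears in \cite{YY}, has the unique maximum $\psi(2\lambda)=\lambda$. Put $\theta_P=\int(\lambda-\psi)\,d\nu_P\ge0$. Completing the square in Lemma \ref{lem:GT},
\begin{equation}\label{eq:gap}
nE[\Delta^2]=K_1-\theta_P-\Big(\int e^{-u}d\nu_P-\lambda\Big)^2+O(1/n).
\end{equation}
For a function $T$ of the profile, let $T^\star$ be its value when $X_n$ is replaced by a new letter. Let $M_0'$ be the missing mass of $X^{n-1}$. Given $X^{n-1}$, the sample $X_n$ is a singleton with probability $M_0'$, and in that case $T=T^\star$. By symmetry of the samples,
\begin{equation}\label{eq:id}
E[T\phi_1/n]=E[T^\star M_0'].
\end{equation}

\subsection{Upper bound on $R^*_{n,1}$}
Fix $\epsilon>0$. On $s>-\epsilon$, let $\omega(s)=\Ai\big((s+\epsilon)(2\lambda\kappa)^{-2/3}-z_1\big)>0$ and $U_0=2\lambda\kappa\,\omega'/\omega$. The equation $\Ai''(z)=z\Ai(z)$ gives
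\[
U_0^2+2\lambda\kappa U_0'=s+\epsilon-K' .
\]
The expansion $\Ai'(z)/\Ai(z)=-\sqrt z+O(1/z)$ then shows that $U_0'(s)\to0$ as $s\to\infty$. Let $U=U_0\circ\chi$, where $\chi$ is smooth, $0\le\chi'\le1$, $\chi(s)=s$ on $[0,L]$, and $\chi'=0$ outside $[-\epsilon/2,L+1]$. Then $U,U',U''$ are bounded on $\mathbb R$, and for $L$ large enough,
\begin{equation}\label{eq:ric}
U(s)^2+2\lambda\kappa U'(s)\le s-K'+2\epsilon,\qquad s\ge0 .
\end{equation}
Our estimator is $\phi_1/n+T$, where
\[
T=n^{-2/3}U(n^{1/3}\widehat\theta),\qquad\widehat\theta=\lambda-\frac{(1-2\lambda)\phi_1+2\phi_2}n .
\]
All the estimates below are uniform in $P$. Put $s=n^{1/3}\theta_P$. By \eqref{eq:poi} and the Efron-Stein inequality, $E[(\widehat\theta-\theta_P)^2]=O(1/n)$. So $n^{1/3}\widehat\theta-s\to0$ in $L^2$, and $n^{4/3}E[T^2]=U(s)^2+o(1)$.

Let $J=n(\widehat\theta^\star-\widehat\theta)$, which is bounded. We have $E|M_0'-M_0|=\sum_xp_x^2(1-p_x)^{n-1}\le1/n$, and $\Var(M_0')=O(1/n)$ by \eqref{eq:var}. Therefore \eqref{eq:id} and Taylor's theorem give
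\[
n^{4/3}E[\Delta T]=n^{4/3}E[M_0'(T^\star-T)]+o(1)=U'(s)\,E[M_0']\,E[J]+o(1).
\]
If $U'(s)\ne0$, then $\theta_P\le(L+1)n^{-1/3}$. This forces $\nu_P$ to converge weakly to the point mass at $2\lambda$, so $E[M_0']\to\lambda$. To find $E[J]$, let $a_1=1-2\lambda$, $a_2=2$, and $a_j=0$ otherwise. If $X_n$ occurs $j$ times in $X^{n-1}$, then $J=a_{j+1}-a_j-a_1$. Hence, in the same case,
\[
E[J]\to\sum_{j=0}^2\pi_j(2\lambda)(a_{j+1}-a_j)-a_1=\lambda-(1-2\lambda)=\kappa .
\]
Thus $n^{4/3}E[\Delta T]=\lambda\kappa U'(s)+o(1)$ for all $P$. By \eqref{eq:gap} and \eqref{eq:ric},
\[
n^{4/3}\big(E[(\Delta+T)^2]-K_1/n\big)\le-s+2\lambda\kappa U'(s)+U(s)^2+o(1)\le-K'+2\epsilon+o(1).
\]
Since $\epsilon$ is arbitrary, the upper bound follows.

\subsection{Lower bound on $R^*_{n,1}$}
Take a profile estimator $\phi_1/n+T$ with risk at most $R$ at all finitely supported $P$. Let $P_t$ spread mass $1-t$ uniformly on $k=\lceil n/(2\lambda)\rceil$ letters, and give mass $t$ to an atomless part, which is counted in the missing mass. This is the limit of spreading $t$ uniformly over more and more letters. So the risk at $P_t$ is at most $R$, and \eqref{eq:gap} and \eqref{eq:id} remain valid, with $\nu_{P_t}$ having an atom of mass $t$ at zero.

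Let $t=n^{-1/3}s$, with $s$ in a fixed compact subset of $(0,\infty)$. Since $\lambda-\psi(0)=\kappa$ and $\psi'(2\lambda)=0$, \eqref{eq:gap} gives
\[
nE_t[\Delta^2]=K_1-\kappa t+O(n^{-2/3}).
\]
Let $Y\sim\text{Binomial}(n,t)$ be the number of samples from the atomless part. If $X_n$ is one of them, then $T=T^\star$ and $M_0=M_0'$. Hence $E_t[YTM_0]=nt\,E_t[T^\star M_0']$. Together with \eqref{eq:id}, this gives the first of the identities
\[
E_t[\Delta T]=\frac{E_t[TM_0(Y-nt)]}{nt},\qquad\frac d{dt}E_t[T]=\frac{E_t[T(Y-nt)]}{t(1-t)} .
\]
The second holds because the law of the profile given $Y$ does not depend on $t$.

Let $\mu(t)=t+(1-t)e^{-2\lambda(1-t)}$, so that $E_t[M_0]=\mu(t)+O(1/n)$. Changing one sample changes $M_0$ by at most $1/k$, so McDiarmid's inequality gives $\|M_0-\mu(t)\|_4=O(n^{-1/2})$. Also $\|Y-nt\|_4=O(\sqrt{nt})$. By H\"older's inequality,
\[
E_t[\Delta T]=\frac{(1-t)\mu(t)}n\,\frac d{dt}E_t[T]+O(n^{-5/6})\sqrt{E_t[T^2]} .
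\]
For fixed $\epsilon\in(0,1)$, twice the last term is at most $\epsilon E_t[T^2]+O(n^{-5/3})$ in modulus. Put $U(s)=n^{2/3}E_t[T]$ and $c_n(s)=(1-t)\mu(t)$. Then $c_n\to\lambda$ and $c_n'\to0$ uniformly, and
\[
n^{4/3}(R-K_1/n)\ge-\kappa s+2c_n(s)U'(s)+(1-\epsilon)U(s)^2-o(1),
\]
where $o(1)$ does not depend on $T$. Integrate against $\omega^2$, where $\omega\in C_c^\infty(0,\infty)$ and $\int\omega^2=1$. Integrating by parts and completing the square,
\[
\int\big(2c_nU'+(1-\epsilon)U^2\big)\omega^2\ge-\frac1{1-\epsilon}\int(2c_n\omega'+c_n'\omega)^2 .
\]
Letting $n\to\infty$ and then $\epsilon\to0$, and using Lemma \ref{lem:profile},
\[
\liminf_{n\to\infty}n^{4/3}(R^*_{n,1}-K_1/n)\ge-\int_0^\infty(4\lambda^2\omega'^2+\kappa s\,\omega^2)\,ds .
\]
By approximation, we may take $\omega$ proportional to $\Ai\big((\kappa/4\lambda^2)^{1/3}s-z_1\big)$, since this function vanishes at $0$ and decays rapidly. It satisfies $-4\lambda^2\omega''+\kappa s\,\omega=K'\omega$, so the integral equals $K'$. This completes the proof.

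\section{Conclusion and Future Directions}\label{sec:conc}
We have found the first-order minimax risk of the order-$\alpha$ missing mass for every $\alpha>0$, and the second-order term for $\alpha=1$. The second-order term for integers $\alpha\ge2$ is left open. For general $g$, Theorem \ref{thm:g} does not determine the risk when the approximation error is polynomially smaller than $\Lambda_n$. It would also be interesting to use Lemmas \ref{lem:coef} and \ref{lem:kernel} to seek sharp constants under a bound on the support size, for the missing Shannon entropy and for the Shannon entropy itself.

\appendix
\subsection{Proof of Lemma \ref{lem:profile}}\label{app:profile}
Identify $\cX$ with $\mathbb N$. For $k\ge n$, average the estimator over all permutations of the letters $\{1,\ldots,k\}$ and of the sample positions. On samples from these letters, the average is a function $G_k$ of the profile. By convexity, its risk is at most $R$ for every $P$ with at most $k$ letters. Under the uniform distribution on $n$ letters, each of the finitely many profiles has positive probability. So the values of $G_k$ are bounded uniformly in $k$, and any subsequential limit has the required property.

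\subsection{Proof of Lemma \ref{lem:V}}\label{app:V}
Extend the integrands in $V$ by zero at $\infty$. By compactness, $V$ has a maximizer $\nu_*$ among probability measures on $[0,\infty]$. Perturbing $\nu_*$ towards point masses shows that it is supported on the maximizers of
\[
\xi(u)=(u^{2r-1}+au^{r-1})e^{-u},\qquad a=r!-2r^2\int u^{r-1}e^{-u}d\nu_*\le r! .
\]
The maximum of $\xi$ is positive, and we show that it is attained only once. For $r=1$, this follows from $\xi'(u)=(1-a-u)e^{-u}$. Let $r\ge2$.

If $a\le0$, then on the interval where $\xi>0$, the function $\xi'/\xi=(r-1)/u+r/(u(1+au^{-r}))-1$ is strictly decreasing.

If $0<a\le r!$, put $y=u-r+1$. For $u>0$, $\xi'$ has the sign of $u^r(r-y)-ay$. This is positive for $y\le0$. It is also positive for $0<y\le r-1$, since the AM-GM inequality gives $u^r\ge r^ry>ay$. For $y\ge r-1$ it is strictly decreasing, since its derivative is $u^{r-1}(r(2r-1)-(r+1)u)-a<0$. So $\xi'$ changes sign once.

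Hence $\nu_*$ is a point mass. On point masses, $V$ is the function maximized in the definition of $K_r$, which vanishes at $0$ and $\infty$ and is positive for large $u$.

\subsection{Proof of Lemma \ref{lem:coef}}\label{app:coef}
Assume $\max_{[0,1]}|Q|=1$. Bernstein's growth inequality \cite{DL} states that $|Q(p)|\le e^{dy}$ for complex $p$ on the ellipse $|p|+|1-p|=\cosh y$, $y\ge0$. For $p=z/(1+z)$, we have $\cosh y=(1+|z|)/|1+z|$. Therefore
\[
\Big|\sum_jb_j\binom mjz^j\Big|=|1+z|^m|Q(p)|\le(1+|z|)^m\,\Gamma,\qquad\Gamma\triangleq\sup_{y\ge0}\frac{e^{dy}}{\cosh^my},
\]
and the bound extends to $z=-1$ by continuity. With $v=d/m$,
\[
\frac{\ln\Gamma}m=\int_0^v\tanh^{-1}(x)\,dx=\sum_{k\ge1}\frac{v^{2k}}{2k(2k-1)}\le\frac{v^2}2+\frac{v^4}4 .
\]
For $0<j<m$, Cauchy's estimate on the circle $|z|=j/(m-j)$ gives
\[
|b_j|\binom mj(j/m)^j(1-j/m)^{m-j}\le\Gamma .
\]
By Stirling's formula, the factor multiplying $|b_j|$ is at least $c/\sqrt j$. Finally, $b_0=Q(0)$ and $b_m=Q(1)$.

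\subsection{Proof of Lemma \ref{lem:kernel}}\label{app:kernel}
Let $p=(1-\cos\vartheta)/2$ and $F(\vartheta)=\pi_j(sp)$. This is an even, entire, $2\pi$-periodic function, and its Fourier sum of order $d$ is a polynomial in $p$ of degree at most $d$. For $\vartheta=x-\mathrm iy$,
\[
|p|-\operatorname{Re}p=\tfrac12(\cosh y-1)(1+\cos x)\le\cosh y-1 .
\]
Since $|\pi_j(z)|\le e^{|z|-\operatorname{Re}z}$, we have $|F(x-\mathrm iy)|\le M\triangleq e^{s(\cosh y-1)}$. Shifting the contour, the Fourier coefficients of $F$ are
\[
c_k=\frac{e^{-ky}}{2\pi}\int_{-\pi}^{\pi}F(x-\mathrm iy)e^{-\mathrm ikx}dx .
\]
Summing the geometric series under the integral, for real $\vartheta$,
\[
\Big|\sum_{k>d}c_ke^{\mathrm ik\vartheta}\Big|\le\frac{Me^{-dy}}{2\pi}\int_{-\pi}^{\pi}\frac{dx}{|1-e^{-y+\mathrm ix}|}\le CMe^{-dy}\ln(2/y).
\]
The terms with $k<-d$ obey the same bound, because $F$ is even.

\end{document}
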